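\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{cons}[defn]{Construction}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cinf}{C^\infty}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Par}{\textup{(Par)}}
\newcommand{\Reg}{\textup{(Reg)}}

\title{Representability of Differential Moduli Problems without Ellipticity}
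\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steffens proved that the derived stack of solutions of a proper family of nonlinear elliptic PDEs is representable by quasi-smooth derived $\cinf$-schemes. We remove the ellipticity hypothesis. For an arbitrary proper family of nonlinear PDEs, the solution stack is representable if and only if approximate solutions can be regularized and the linearized equation has a parametrix along them. It is then automatically quasi-smooth and locally of finite presentation. A tame parametrix implies both conditions. This covers quasilinear equations of H\"ormander type, and the equation for Diophantine invariant tori with no twist condition. An equation on the circle shows that regularization cannot be dropped in general: its solution stack has vanishing relative tangent complex and is not representable.
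\end{abstract}

\tableofcontents

\section{Introduction}

Steffens \cite{St24} attaches to every family $\cE$ of nonlinear partial differential equations a derived $\cinf$-stack $\Sol(\cE)$ of solutions. His main theorem \cite[Theorem 1.0.3]{St24} says that this stack is representable when the equations are elliptic and the underlying manifolds are compact. The stack is defined whether or not the equations are elliptic, and this paper has two aims.
\begin{enumerate}[(1)]
\item To replace ellipticity by estimates that are \emph{necessary and sufficient} for representability.
\item To extract from them a test that concerns only the linearized equation and tolerates any finite loss of derivatives.
\end{enumerate}

We recall the setting. Let $S$ be a smooth stack and $M\to S$ a proper family of manifolds. A \emph{differential moduli problem} $\cE=(X,Y_1,Y_2,P_1,P_2)$ consists of three families of submersions over $M$ and two families of differential operators $P_i$ from sections of $Y_i$ to sections of $X$. The stack $\Sol(\cE)$ is the derived fibre product of $P_1$ and $P_2$, and its formation commutes with base change. The map $\Sol(\cE)\to S$ is \emph{representable} by a class of derived $\cinf$-schemes if its pullback to every manifold lies in that class.

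When $S$ is a manifold, every solution has a \emph{chart}. This is an open substack which is the derived zero locus $Z(P)$ of a family of differential operators
\[
P:\ \bigl(U\subset E=\R^p\oplus\Gamma(\mathcal V;N)\bigr)\longrightarrow F=\Gamma(\mathcal W;N),\qquad P(0)=0 .
\]
Here $\mathcal V,\mathcal W$ are vector bundles on a compact manifold $N$, the factor $\R^p$ gives coordinates on $S$, and the chosen solution is $0\in U$. Charts are constructed, with no use of ellipticity, in the first part of the proof of \cite[Theorem 3.4.3]{St24}. We write $L_u=DP(u)$, and $\|\cdot\|_k$ for the Sobolev norms.

For a family of vectors $a_i$ and numbers $\eps_i\ge0$, the notation $a_i=O(\eps_i)$ means that for \emph{every} $k$ there is $C_k$ with $\|a_i\|_k\le C_k\eps_i$ for all $i$. For linear maps, $A_i=O(\eps_i)$ means that for every $k$ there are $l$ and $C_k$ with $\|A_iv\|_k\le C_k\eps_i\|v\|_l$. A family of linear maps is \emph{smoothing} if it is $O(1)$ with $l$ independent of $k$.

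\begin{defn}
An \emph{approximate solution} is a family of pairs $(u_i,\eps_i)$, with $0\le\eps_i\le1$, such that $u_i=O(1)$ and $P(u_i)=O(\eps_i)$. We consider two conditions on the germ of $P$ at $0$.
\begin{enumerate}
\item[\Par] There is a neighbourhood of $0$ with the following property. For every approximate solution $(u_i,\eps_i)$ in it, there are linear maps $G_i=O(1)$ such that each of $G_iL_{u_i}-1$ and $L_{u_i}G_i-1$ is a smoothing family plus $O(\eps_i)$.
\item[\Reg] There are constants $d,C$, and for every $u$ in some neighbourhood of $0$ an element $\hat u$, such that
\[
\|u-\hat u\|_0\le C\|P(u)\|_d,\qquad \hat u=O(1),\qquad P(\hat u)=O(\|P(u)\|_d).
\]
\end{enumerate}
\end{defn}

Condition \Par{} asks for a parametrix, but only to the accuracy with which the equation is solved. Condition \Reg{} says that a section solving the equation up to $\eps$ in one norm is within a multiple of $\eps$ of a section solving it up to $\eps$ in all norms. Neither $G_i$ nor $\hat u$ has to depend continuously on anything.

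\begin{thm}[Representability criterion]\label{thm:main}
Let $S$ be a smooth stack, $M\to S$ a proper $S$-family of manifolds, and $\cE$ any differential moduli problem over $M$. The following are equivalent.
\begin{enumerate}[(1)]
\item $\Sol(\cE)\to S$ is representable by derived $\cinf$-schemes.
\item $\Sol(\cE)\to S$ is representable by quasi-smooth derived $\cinf$-schemes locally of finite presentation.
\item For every manifold $S'\to S$ and every solution over $S'$, some (equivalently, every) chart at that solution satisfies \Par{} and \Reg.
\end{enumerate}
\end{thm}

The nonlinear condition \Reg{} is automatic when the parametrix loses a bounded number of derivatives.

\begin{defn}\label{def:tame}
Let $(A_u)$ be a family of linear maps indexed by a neighbourhood of $0$ in $E$. It is \emph{tame}, respectively \emph{tamely smoothing}, if for some $d$ and all $k$
\[
\|A_uv\|_k\le C_k\bigl(\|v\|_{k+d}+\|u\|_{k+d}\|v\|_d\bigr),\quad\text{respectively}\quad
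\|A_uv\|_k\le C_k(1+\|u\|_{k+d})\|v\|_d .
\]
It is \emph{negligible} if $A_{u_i}=O(\eps_i)$ for every approximate solution in the neighbourhood. A \emph{tame parametrix} for $P$ is a tame family $(G_u)$ such that each of $G_uL_u-1$ and $L_uG_u-1$ is the sum of a tamely smoothing family and a negligible one.
\end{defn}

\begin{thm}[Tame representability]\label{thm:tame}
A chart with a tame parametrix satisfies \Par{} and \Reg.
\end{thm}

\begin{cor}\label{cor:examples}
Let $S$ be a manifold. The following are quasi-smooth derived $\cinf$-schemes locally of finite presentation.
\begin{enumerate}[(1)]
\item The solution stack of a proper $S$-family of elliptic moduli problems.
\item The solution stack of a scalar equation $\sum_{j}\nabla^2u(X_j,X_j)+f=0$ on a compact Riemannian manifold $N$. Here the finitely many $X_j\in T_xN$ and $f\in\R$ are smooth functions of $(s,x,u(x),du(x))$, and at each solution the vector fields $X_j$ and their iterated brackets are assumed to span $TN$.
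\item The stack of immersions $\gamma:\T^n\to Q$ with $\gamma^*\omega$ exact that solve $\partial_\alpha\gamma=\xi_s\circ\gamma$. Here $(Q^{2n},\omega)$ is symplectic, $(\xi_s)_{s\in S}$ is any smooth family of symplectic vector fields, and $\alpha\in\R^n$ is Diophantine.
\end{enumerate}
\end{cor}

Part (1) is Steffens' theorem. The equations in (2) and (3) are in general not elliptic. In (3) no twist or nondegeneracy condition is imposed.

In view of the Artin--Lurie theorem, one would hope for a purely linear criterion: $\Sol(\cE)$ should be representable as soon as its tangent complex is perfect. This is false.

\begin{thm}\label{thm:counter}
Let $g\geq0$ be a nonzero smooth function on $\R/2\pi\Z$ supported in $(0,\pi)$. The $\R$-family of equations
\[
u-s\sin\theta\,\partial_\theta u=g
\]
has the single solution $(s,u)=(0,g)$, and \Par{} holds there. The relative tangent complex of its solution stack vanishes, in the sense that the fibrewise linearization is invertible over every affine derived $\cinf$-scheme mapping to the stack. Nevertheless the stack is not representable.
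\end{thm}

Conversely, the differential $d:\cinf(\T^2)\to\Omega^1(\T^2)$ satisfies \Reg, with $\hat u$ the mean of $u$, and does not satisfy \Par. So the two conditions are independent.

\begin{rmk}[Relation to other work]
The framework, and the smoothness of stacks of sections on which everything below rests, are taken from \cite{St24}. Pardon \cite{Pa} independently outlined a proof of representability for pseudo-holomorphic curves. Savage \cite{Sa} treats elliptic equations through an Artin--Lurie theorem. Her representing objects belong to a larger, bornological category, about which Theorem \ref{thm:counter} says nothing.

Diez and Rudolph \cite{DR} obtain Kuranishi charts from the Nash--Moser theorem when a reduced linearization is invertible on a whole neighbourhood. Inverses that are exact only at solutions go back to Zehnder \cite{Ze} and Hamilton \cite[III.3.3]{Ha}. Their theorems concern the unobstructed case, and Definition \ref{def:tame} is a Fredholm version of their hypothesis. The iteration in Section \ref{ssec:tame} is Moser's \cite{Mo66}, with a stopping rule added. For invariant tori, finite dimensional reductions of the \emph{set} of solutions are known from the method of counterterms \cite{Mo67,Fe,GHL}, and we use the frame of \cite{LGJV}.
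\end{rmk}

\subsubsection*{A sketch of the proof}
The arguments of \cite{St24,Pa} choose a complement $\iota:\R^m\to F$ to the range of $L_0$ and show that $P+\iota$ is a submersion. Under our hypotheses this can fail for every choice of $\iota$ (Example \ref{ex:nothick}). We therefore solve the stabilized equation only approximately. We find smooth maps $\sigma$ and $\kappa$ on a neighbourhood of $0$ in $\ker L_0$ with
\[
P(x+\sigma(x))=\iota\kappa(x)+O(|\kappa(x)|^\infty).
\]
This takes finitely many Newton steps for each order of accuracy, so no tameness is needed. Smoothness in $x$ is restored afterwards by a gluing of Whitney type. The error is divisible by $|\kappa|^2$, so it can be absorbed by letting $\iota$ depend on $x$.

To identify $Z(\kappa)$ with $Z(P)$ we compare their fibres over $E$. These are path spaces in two linear stacks, and the comparison map is linear. For the converse, representability makes a certain Koszul complex of Fr\'echet spaces exact, and the splitting theorem of Vogt and Wagner turns exactness into estimates.

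\subsection{Overview of contents}
Section 2 collects what we need about derived zero loci in Fr\'echet spaces. Section 3 proves Theorems \ref{thm:main} and \ref{thm:tame}. Section 4 proves Corollary \ref{cor:examples} and Theorem \ref{thm:counter}. The appendix contains two lemmas on flat functions.

\subsection*{Notation and conventions}
\begin{itemize}
\item We use the terminology of \cite{St24} for derived $\cinf$-geometry. An \emph{affine} is an affine derived $\cinf$-scheme.
\item A \emph{section space} is a topological direct summand of some $\Gamma(\mathcal V;N)$ with $N$ compact. The components of $N$ may have different dimensions, so $\R^p$ and finite direct sums are included. We use the norms $\|v\|_k=\|(1+\nabla^*\nabla)^{k/2}v\|_{L^2}$. Bounded sets are relatively compact, and
\begin{equation}\label{eq:interp}
\|v\|_k\le\|v\|_0^{1-k/l}\|v\|_l^{k/l}\qquad(0\le k\le l,\ l>0).
\end{equation}
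\item Smooth maps of Fr\'echet spaces are as in \cite{KM}; they are continuous. A \emph{smooth family} of linear maps is a smooth map $(u,v)\mapsto A(u)v$ that is linear in $v$. By continuity, for each $k$ an estimate $\|A(u)v\|_k\le C\|v\|_l$ holds locally in $u$. Hence $A(u)=O(1)$ on compact sets. The same notation and remarks apply to multilinear maps.
\item $O(\eps^\infty)$ means $O(\eps^r)$ for every $r$. \emph{Fredholm} means having finite dimensional kernel and cokernel.
\item For a chart, $L'_u$ is the fibrewise linearization, that is, the restriction of $L_u$ to $\Gamma(\mathcal V;N)$. The projection to $\R^p$ is smoothing, so a parametrix for $L'_u$, in either of the above senses, is also one for $L_u$.
\end{itemize}

\section{Preliminaries on derived zero loci}

\subsection{Fr\'echet spaces as derived stacks}
An open subset $U$ of a Fr\'echet space defines a smooth stack, the colimit of the manifolds mapping to $U$. We denote it by $U$ again. For a smooth map $P:U\to F$ we put $Z(P)=U\times_F\{0\}$, formed in derived $\cinf$-stacks. We use the following facts from \cite{St24}.
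\begin{enumerate}[(a)]
\item Passing from $U$ to its stack preserves finite products and open embeddings (Sections 2.2 and 3.1 there). For $N$ compact, $\Gamma(\mathcal V;N)$ is the derived stack of sections of $\mathcal V$ (Section 3.2).
\item Restricting stacks to the open subsets of an affine preserves colimits (Section 2.1).
\item Stacks locally of finite presentation include the smooth stacks and are stable under finite limits (Section 2.2). Thus a map from an affine to $Z(P)$ locally factors through an affine of finite presentation.
\item An open substack containing all $\R$-points is the whole stack. A stack covered by representable open substacks is a derived $\cinf$-scheme (Section 2.1).
\end{enumerate}

\begin{lem}\label{lem:vanish}
Let $T$ be affine and let $t:T\to U$ satisfy $P\circ t\simeq0$. Locally on $T$, the map $t$ factors as $T\xrightarrow{a}Y\xrightarrow{u}U$, with $Y$ open in a Cartesian space, in such a way that
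\[
P\circ u=\sum_{j=1}^cf_jg_j
\]
for smooth maps $f_j:Y\to\R$ and $g_j:Y\to F$ with $f_j\circ a\simeq0$.
\end{lem}
\begin{proof}
Fix a point of $T$ and work with germs there. By (b), $t$ factors through a manifold. Also by (b), $\pi_0$ of the stalk of $F$ is the set of pairs $(a:T\to Y,\ h:Y\to F)$, with $Y$ a manifold, modulo the equivalence relation generated by $(a,h\circ p)\sim(p\circ a,h)$.

Write $(a_1,h_1)\approx(a_2,h_2)$ if, for some $a_3:T\to Y_3$, we have $h_1(y_1)-h_2(y_2)=\sum f_jg_j$ near the image point in $Y_1\times Y_2\times Y_3$, with $f_j\circ(a_1,a_2,a_3)\simeq0$. This relation is symmetric. It is transitive because the middle manifold can be included in $Y_3$. By Hadamard's lemma, with $f_j$ the coordinates of $p(y_1)-y_2$, it contains the generating relation. So $(a,h)\sim(*,0)$ implies $(a,h)\approx(*,0)$, which is the assertion.
\end{proof}

In this situation any map $\sum f_jg'_j$ becomes null on $T$, and any smooth family $1+\sum f_jR_j$ becomes homotopic to the identity. Indeed, both are pulled back along $(a,f\circ a)\simeq(a,0):T\to Y\times\R^c$.

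\begin{lem}\label{lem:koszul}
Let $T=\mathsf{Spec}\,A$ be of finite presentation, and let $T\to Y$ be a map to a manifold with $\cinf(Y)\to\pi_0A$ surjective. For every section space $E$, the natural map
\[
A\otimes_{\cinf(Y)}\cinf(Y,E)\longrightarrow E(T)
\]
is an equivalence. It is compatible with smooth families of linear maps parametrized by $Y$.
\end{lem}
\begin{proof}
By (a), the stack $E$ is a module over the ring object $\R$, and smooth families give module maps over $Y$. This defines the map and gives the compatibility. Every section space is a retract of a finite sum of spaces $\cinf(N)$, so we may take $E=\cinf(N)$. Then $E(T)$ is the ring of functions on $T\times N$, which is the pushout of $A\leftarrow\cinf(Y)\to\cinf(Y\times N)$. A pushout of derived $\cinf$-rings along a map surjective on $\pi_0$ is computed on the underlying algebras \cite[Corollary 3.1.8]{St23}.
\end{proof}

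For $f:Y\to\R^c$, the lemma identifies $E(Z(f))$ with the Koszul complex
\[
\Kos(f;E)=\cinf(Y,E)\otimes\textstyle\bigwedge^\bullet(\R^c)^\vee .
\]
So every map $Z(f)\to E$ extends to a smooth map $h:Y\to E$. Every null-homotopy of it is represented by a $1$-chain, that is, by a smooth family $B(y):\R^c\to E$ with $h=Bf$. By compatibility, this null-homotopy is the image under $B$ of the tautological null-homotopy of $f$.

\subsection{Representable zero loci}
We use two results of Carchedi \cite{Ca}. Every affine of finite presentation is presented by a dg manifold. A morphism of dg manifolds is an equivalence if it is bijective on classical points and a quasi-isomorphism on their tangent complexes.

\begin{lem}\label{lem:minimal}
Let $P:E\to F$ be a smooth map of section spaces with $P(0)=0$. Suppose that $0$ lies in a representable open substack of $Z(P)$. Then there are an open set $0\in V\subset\R^n$, smooth maps $\kappa:V\to\R^m$ and $u:V\to E$ vanishing at $0$, and a smooth family $B(x):\R^m\to F$, with the following properties: $P\circ u=B\kappa$, the resulting map $Z(\kappa)\to Z(P)$ is an open inclusion, and $Du(0)$ is an isomorphism onto $\ker L_0$.
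\end{lem}
\begin{proof}
Let $\cX\subset Z(P)$ be an affine open substack containing $0$. By (c), after shrinking $\cX$ the inclusion factors through an affine of finite presentation, which we may replace by the preimage of $\cX$. Then $\cX$ is a retract of that affine, so it is of finite presentation.

For odd $i$, let $D_i$ be the $i$-fold loop space of $\R$ at $0$. Its function algebra is $\R\oplus\R[i]$. For $j<i$, the $j$th cohomology of the tangent complex of $\cX$ at $0$ is $\pi_{i-j}(\cX(D_i),0)$. By Lemma \ref{lem:koszul}, $E(D_i)=E\oplus E[i]$ and $F(D_i)=F\oplus F[i]$. Write $P(u)=A(u)u$ with $A(u)=\int_0^1L_{tu}\,dt$. Restricting $(u,v)\mapsto A(u)v$ to the two axes shows that $P$ acts on $\pi_i$ as $L_0$. By the long exact sequence, the tangent cohomology is $\ker L_0$ in degree $0$ and vanishes in degrees $\geq2$.

Present $\cX$ near $0$ by a dg manifold with base $Y$ and trivial bundles $\mathcal L^1,\mathcal L^2,\dots$. Its differential includes maps $f:Y\to\mathcal L^1$ and $\lambda(y):\mathcal L^1\to\mathcal L^2$ with $\lambda f=0$. Let $\pr$ be a projection of $\mathcal L^1$ onto $\ker\lambda(0)$. Near $0$ the map $(\pr,\lambda(y))$ is injective, so $f$ and $\pr f$ have the same zeros. The projection $\cX\to Z(\pr f)$ is a quasi-isomorphism on tangent complexes at $0$, hence at nearby classical points. So it is an equivalence near $0$.

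Write $\pr f=(f',f'')$ with $f'$ submersive at $0$ and $Df''(0)=0$. Let $V$ be a coordinate neighbourhood of $0$ in $\{f'=0\}$ and put $\kappa=f''|_V$. The remarks after Lemma \ref{lem:koszul} provide $u$ and $B$. The map induced on tangent cohomology in degree $0$ is $Du(0)$.
\end{proof}

\section{Representability of differential moduli problems}

Throughout this section $P$ is a smooth map of section spaces with $P(0)=0$. It need not be a differential operator until Section \ref{ssec:tame}. All assertions concern the germ of $P$ at $0$. For \Reg{} this is because $\hat u\to0$ as $u\to0$, by \eqref{eq:interp}. Multiplying by a cutoff function of a Sobolev norm, we may therefore assume that $P$ is defined on all of $E$. All its derivatives are then $O(1)$ on bounded sets.

When $\ker L_0$ is finite dimensional we identify it with $\R^n$. We write $\pi$ for the $L^2$-orthogonal projection onto it, and put $E_1=\ker\pi$. The following consequence of $\|\Delta\|_l^2\le\|\Delta\|_0\|\Delta\|_{2l}$ will be used several times.

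\begin{lem}\label{lem:absorb}
\begin{enumerate}[(1)]
\item If $\|\Delta\|_0\le a+C\|\Delta\|_l^2$ and $C\|\Delta\|_{2l}\le\frac12$, then $\|\Delta\|_0\le2a$.
\item Suppose that $\Delta_i=O(1)$, that $\|\Delta_i\|_0\le C\eps_i$, and that $\Delta_i=O(\eps_i)+q_i(\Delta_i,\Delta_i)$ with $q_i=O(1)$ bilinear. Then $\Delta_i=O(\eps_i)$.\qed
\end{enumerate}
\end{lem}

\subsection{Finite dimensional reductions}

\begin{defn}\label{def:reduction}
Suppose that $\ker L_0=\R^n$. A \emph{reduction} of $P$ consists of an open set $0\in V\subset\R^n$, smooth maps $\sigma:V\to E_1$ and $\kappa:V\to\R^m$ vanishing at $0$, and a smooth family $B(x):\R^m\to F$, such that:
\begin{enumerate}[(i)]
\item $P(x+\sigma(x))=B(x)\kappa(x)$;
\item with $H=\R^m\oplus E_1$, the family $A(x)(e,w)=B(x)e+L_{x+\sigma(x)}w$ induces a quasi-isomorphism $\Kos(\kappa;H)\to\Kos(\kappa;F)$.
\end{enumerate}
\end{defn}

\begin{cons}\label{cons:phi}
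Suppose given data satisfying (i). Identify $E_V=\pi^{-1}(V)$ with $V\times E_1$ by writing $u=x+\sigma(x)+w$. Put
\[
\zeta(u)=(\kappa(x),w)\in H,\qquad \tilde A(u)(e,w')=B(x)e+\int_0^1L_{x+\sigma(x)+tw}\,w'\,dt .
\]
Then $P=\tilde A\zeta$ on $E_V$, and $Z(\zeta)=Z(\kappa)$. So $\tilde A$ induces a map $\phi:Z(\kappa)\to Z(P|_{E_V})$ over $E_V$. On the fibres over a map $t:T\to E_V$, it is the map
\begin{equation}\label{eq:paths}
\{\text{paths from $\zeta\circ t$ to $0$ in }H(T)\}\longrightarrow\{\text{paths from $P\circ t$ to $0$ in }F(T)\}
\end{equation}
induced by $\tilde A\circ t:H(T)\to F(T)$.
\end{cons}

\begin{prop}\label{prop:rep-red}
If $0$ lies in a representable open substack of $Z(P)$, then $P$ has a reduction.
\end{prop}
\begin{proof}
Take the data of Lemma \ref{lem:minimal}. Since $\pi\circ u$ is a local diffeomorphism at $0$, we may shrink and reparametrize $V$ so that $u(x)=x+\sigma(x)$. Then (i) holds and $\phi$ is an open inclusion. The base change of $\phi$ along $Z(\kappa)\to E_V$ is an open inclusion that is surjective on $\R$-points, hence an equivalence.

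So \eqref{eq:paths} is an equivalence for $T=Z(\kappa,0)$, the zero locus of $(\kappa,0):V\to\R^{m+1}$. Both path spaces are nonempty. Therefore $A$ induces isomorphisms $\pi_jH(T)\to\pi_jF(T)$ for $j\ge1$. By Lemma \ref{lem:koszul},
\[
\pi_jF(T)=H_j\Kos(\kappa;F)\oplus H_{j-1}\Kos(\kappa;F),
\]
and likewise for $H$. This gives (ii).
\end{proof}

For the next lemma we use the splitting theorem of Vogt and Wagner (\cite{VW}, \cite[Theorem 30.1]{MV}): a short exact sequence of nuclear Fr\'echet spaces splits if the subspace has property $(\Omega)$ and the quotient has property (DN). Section spaces have (DN) by \eqref{eq:interp}. Property $(\Omega)$ holds for smooth functions on a torus, and it passes to countable products and quotients. By a partition of unity, it holds for $\cinf(V,E)$ whenever $E$ is a section space.

\begin{lem}\label{lem:operators}
Suppose given a reduction.
\begin{enumerate}[(1)]
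\item There are smooth families $G,R_j,R'_j$ on $V$ with $GA=1+\sum\kappa_jR_j$ and $AG=1+\sum\kappa_jR'_j$. In particular $A(0)$ is invertible, so $\dim\operatorname{coker}L_0=m$.
\item There are smooth families of bilinear maps $q,q'$ on $E_V$ with
\begin{equation}\label{eq:basic}
G\tilde A=1+q(\zeta,\cdot),\qquad\tilde AG=1+q'(\zeta,\cdot),\qquad\zeta=GP-q(\zeta,\zeta).
\end{equation}
\item There is an open neighbourhood $U=V'\times W$ of $0$, with $V'$ relatively compact in $V$, on which $\|\zeta(u)\|_0\le C\|P(u)\|_d$ for some $C,d$. Along every approximate solution in $U$ we have $\zeta(u_i)=O(\eps_i)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The cone $\mathcal C_j=\Kos_j(\kappa;F)\oplus\Kos_{j-1}(\kappa;H)$, with $\partial(h,v)=(\partial h+Av,-\partial v)$, is exact. So $\mathcal C_{j+1}$ surjects onto the $j$-cycles, and the kernel is a quotient of $\mathcal C_{j+2}$ and has $(\Omega)$. Pulling back this sequence and splitting it, we can lift any continuous linear map from a section space into the $j$-cycles to $\mathcal C_{j+1}$.

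Lift the inclusion of the constants $F\to\mathcal C_0$ to a map $(-R',G):F\to\mathcal C_1$. This gives the formula for $AG$. Then $v\mapsto(-R'Av,\,GAv-v)$ maps $H$ into the $1$-cycles, and lifting it gives the formula for $GA$. Continuous linear maps into $\cinf(V,H)$ or $\cinf(V,F)$ are smooth families.

(2) By Taylor's formula, $\tilde A(u)-A(x)$ is a smooth bilinear family evaluated on $w$. Together with (1) this gives the first two identities. The third follows from $P=\tilde A\zeta$.

(3) Near $0$, the third identity gives $\|\zeta\|_0\le C\|P\|_d+C\|\zeta\|_d^2$ for some $d$. Apply the two parts of Lemma \ref{lem:absorb}.
\end{proof}

\begin{prop}\label{prop:red-rep}
Given a reduction, and $U=V'\times W$ as in Lemma \ref{lem:operators}, the map $\phi:Z(\kappa|_{V'})\to Z(P|_U)$ is an equivalence.
\end{prop}
\begin{proof}
We first prove the following.
\begin{enumerate}
\item[$(*)$] Let $Y$ be open in a Cartesian space, and let $u:Y\to U$ be smooth with $P\circ u=\sum_{j=1}^c f_jg_j$. Then $\zeta\circ u=\sum f_jg'_j$ for some smooth $g'_j:Y\to H$.
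\end{enumerate}
Estimates below are uniform on compact subsets of $Y$. Put $z=\zeta\circ u$ and $a_j=Gg_j$. By Lemma \ref{lem:operators},
\[
z=\sum f_ja_j-q(z,z),\qquad z=O(|f|).
\]
The equation $\hat z=\sum t_ja_j-q(\hat z,\hat z)$ can be solved recursively by a formal power series in $t_1,\dots,t_c$ without constant term, with coefficients in the Fr\'echet space $\cinf(Y,H)$. By Borel's theorem, this series is the Taylor series of a smooth map $\hat z(y,t)$. Put $z'(y)=\hat z(y,f(y))$. It has the required form, by Hadamard's lemma.

The difference $\Delta=z-z'$ satisfies
\[
\Delta=-q(\Delta,z)-q(z',\Delta)+O(|f|^\infty).
\]
Since $z,z'=O(|f|)$, induction gives $\Delta=O(|f|^r)$ for all $r$. By Lemma \ref{lem:divide}, $\Delta$ is $|f|^2$ times a smooth map. This proves $(*)$.

Now let $T\to Z(P|_U)$ be a map from an affine, and let $t:T\to U$ be the composite. By Lemma \ref{lem:vanish} and $(*)$, we have $\zeta\circ t\simeq0$ locally on $T$. Where this holds, the first two identities in \eqref{eq:basic} show that $\tilde A$ pulls back to an equivalence $T\times H\to T\times F$. By \eqref{eq:paths}, the base change of $\phi$ along $t$ is then an equivalence. The base change of $\phi$ along $T\to Z(P|_U)$ is a further pullback of this map. Being an equivalence is local on the target, so we are done.
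\end{proof}

\subsection{An implicit function theorem modulo flat functions}
Let $\rho:\R^n\to[0,\infty)$ be $1$-Lipschitz and let $V\subset\R^n$ be open. Put $\delta=\delta(x,y)=\rho(x)+|x-y|$, so that $\rho(y)\le\delta$. In this subsection, estimates are uniform for $x,y$ in compact subsets of $V$.

\begin{prop}\label{prop:ift}
Let $H,F$ be section spaces and let $\Phi:V\times H\to F$ be smooth. Suppose given, for each $x\in V$, an element $z_x\in H$ and a linear map $G_x:F\to H$, both $O(1)$. Put $\Phi'_x=D_z\Phi(x,z_x)$ and assume that
\[
z_y-z_x=O(\delta),\quad\Phi(x,z_x)=O(\rho(x)),\quad G_x\Phi'_x-1=O(\rho(x)),\quad\Phi'_xG_x-1=O(\rho(x)).
\]
Then there is a smooth map $z:V\to H$ with $z(x)=z_x+O(\rho(x))$ and $\Phi(x,z(x))=O(\rho(x)^\infty)$.
\end{prop}
\begin{proof}
For families $a,b=z_x+O(\delta)$, Taylor's formula gives
\begin{equation}\label{eq:difference}
\Phi(y,a)-\Phi(y,b)=(\Phi'_x+O(\delta))(a-b).
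\end{equation}
Define $z_x^0(y)=z_x$ and $z_x^{r+1}(y)=z_x^r(y)-G_x\Phi(y,z_x^r(y))$. For fixed $r$, these maps are smooth in $y$ with all derivatives $O(1)$. By \eqref{eq:difference} and induction,
\[
z_x^r(y)=z_x+O(\delta),\qquad\Phi(y,z_x^r(y))=O(\delta^{r+1}).
\]

Put $c_r(y)=z_y^r(y)$, so that $c_{r+1}-c_r=O(\rho^{r+1})$. Apply $G_x$ to \eqref{eq:difference} with $a=c_r(y)$ and $b=z_x^r(y)$. This gives $a-b=O(\delta^{r+1})+O(\delta)(a-b)$. Iterating this identity, we get
\[
c_r(y)-z_x^r(y)=O(\delta^{r+1}).
\]

Exhaust $V$ by compact sets $V_r$. Choose $t_r\in(0,1]$ such that $\|c_{r+1}-c_r\|_r\le2^{-r}\rho^r$ on $V_r\cap\{\rho\le t_r\}$. The function
\[
c=c_0+\sum_{r\geq0}1_{\{\rho\le t_r\}}(c_{r+1}-c_r)
\]
satisfies $c-c_r=O(\rho^{r+1})$ for every $r$. Hence $c(y)=z_y+O(\rho(y))$, $\Phi(y,c(y))=O(\rho(y)^\infty)$, and $c(y)-z_x^r(y)=O(\delta^{r+1})$. Lemma \ref{lem:smooth} gives a smooth map $z$ with $z-c=O(\rho^\infty)$.
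\end{proof}

\subsection{The representability theorem}

\begin{thm}\label{thm:local}
Let $P:E\to F$ be a smooth map of section spaces with $P(0)=0$. The following are equivalent.
\begin{enumerate}[(1)]
\item The point $0$ lies in a representable open substack of $Z(P)$.
\item $L_0$ is Fredholm, and there is an open set $0\in U\subset E$ with $Z(P|_U)\simeq Z(\kappa)$, where $\kappa$ is a smooth map from an open subset of $\ker L_0$ to $\operatorname{coker}L_0$.
\item $P$ has a reduction.
\item $P$ satisfies \Par{} and \Reg.
\end{enumerate}
\end{thm}

We need one more lemma. Suppose that \Par{} holds. Applied to the approximate solution $(0,0)$, it shows that $L_0$ is invertible modulo compact operators, hence Fredholm. Choose an injection $\iota:\R^m\to F$ onto a complement of the range of $L_0$. Put
\[
H=\R^m\oplus E_1,\qquad\Lambda_u(e,w)=\iota e+L_uw,\qquad\Phi(x,(e,w))=P(x+w)+\iota e .
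\]
Then $\Lambda_0:H\to F$ is an isomorphism, by the open mapping theorem. Note that a tame parametrix implies \Par.

\begin{lem}\label{lem:inverse}
\begin{enumerate}[(1)]
\item Let $(u_i,\eps_i)$ be an approximate solution as in \Par. On the subfamily where $u_i$ lies in a suitable neighbourhood of $0$, there are maps $G_i=O(1)$ such that $G_i\Lambda_{u_i}-1$ and $\Lambda_{u_i}G_i-1$ are $O(\eps_i)$.
\item Suppose that $(L_u)$ is tame and that $P$ has a tame parametrix. Then near $0$ there is a tame family $(G_u)$ such that $G_u\Lambda_u-1$ and $\Lambda_uG_u-1$ are negligible.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Smoothing families form a two-sided ideal among $O(1)$ families. Composing the given parametrix with $1-\pi$, we obtain $G'=O(1)$ with $G'\Lambda_u=1+K+O(\eps)$ and $\Lambda_uG'=1+K'+O(\eps)$, where $K,K'$ are smoothing. Then
\begin{align*}
(G'-K\Lambda_0^{-1})\Lambda_u&=1+K\Lambda_0^{-1}(\Lambda_0-\Lambda_u)+O(\eps),\\
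\Lambda_u(G'-\Lambda_0^{-1}K')&=1+(\Lambda_0-\Lambda_u)\Lambda_0^{-1}K'+O(\eps).
\end{align*}
Let $K_1$ be the middle term of either line. For each $k$ there is $k'$ with $\|(\Lambda_0-\Lambda_u)v\|_k\le C\|u\|_{k'}\|v\|_{k'}$ near $0$. Hence there is $l$ such that $K_1$ is bounded from $\|\cdot\|_l$ to every norm, and $\|K_1v\|_l\le\frac12\|v\|_l$ for $u$ near $0$. By the Neumann series, $(1+K_1)^{-1}-1$ is smoothing. This gives a left inverse and a right inverse modulo $O(\eps)$, and these agree modulo $O(\eps)$.

(2) After shrinking the neighbourhood, tame families are stable under composition, and the tamely smoothing and the negligible families form two-sided ideals. The operator $\Lambda_0^{-1}=G'_0-K_0\Lambda_0^{-1}$ is tame. So the same formulas apply. The only change is a factor $1+\|u\|_{k+d}$ in the $k$th estimate for $K_1$, and for $k=l$ this factor is bounded near $0$.
\end{proof}

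\begin{proof}[Proof of Theorem \ref{thm:local}]
Clearly (2) implies (1). Proposition \ref{prop:rep-red} gives $(1)\Rightarrow(3)$. Lemma \ref{lem:operators}(1) and Proposition \ref{prop:red-rep} give $(3)\Rightarrow(2)$.

$(3)\Rightarrow(4)$. Take $U$ as in Lemma \ref{lem:operators}. For $u=x+\sigma(x)+w$ in $U$, put $\hat u=x+\sigma(x)$. Then $u-\hat u=w$ and $P(\hat u)=B(x)\kappa(x)$, so part (3) of that lemma gives \Reg. Along an approximate solution in $U$, it gives $\kappa(x_i)=O(\eps_i)$ and $L_{u_i}-L_{\hat u_i}=O(\eps_i)$. By part (1), the maps $G_i=\pr_{E_1}G(x_i)$ invert $L_{u_i}$ up to $O(\eps_i)$ and up to composites of $O(1)$ families through $\R^n$ or $\R^m$. Such composites are smoothing, so \Par{} holds.

$(4)\Rightarrow(3)$. The pairs $(\hat u,\|P(u)\|_d)$, for $u$ near $0$, form an approximate solution, and $\hat u\to0$ as $u\to0$. By Lemma \ref{lem:inverse}, on some neighbourhood $U_0$ of $0$ there are maps $G_u=O(1)$ inverting $\Lambda_{\hat u}$ on both sides up to $O(\|P(u)\|_d)$. Let $U_1\subset U_0$ be a smaller neighbourhood, to be fixed below, and define
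\[
\rho(x)=\inf_{u\in U_1}\bigl(\|P(u)\|_d+|x-\pi u|\bigr),\qquad x\in\R^n .
\]
This function is $1$-Lipschitz and $\rho(0)=0$.

For each $x$ choose a minimizing sequence; for $x=0$ take the constant sequence $0$. Bounded sets are relatively compact, $F$ is separable, and the $G_u$ are equicontinuous. So along a subsequence $\hat u$ converges to some $u_x$, and $G_u$ converges pointwise to some $G_x$. These limits are $O(1)$, we have $u_0=0$, and
\begin{equation}\label{eq:limits}
\pi u_x-x,\quad P(u_x),\quad G_x\Lambda_{u_x}-1,\quad\Lambda_{u_x}G_x-1\qquad\text{are all }O(\rho(x)).
\end{equation}

Let $\Delta=u_y-u_x$. Then $\pi\Delta$ and $P(u_y)-P(u_x)$ are $O(\delta)$. Expanding $P$ at $u_x$ and applying $G_x$, we get $\Delta=O(\delta)+q(\Delta,\Delta)$ with $q=O(1)$. The bounds on $q$ depend on $U_0$ only, whereas $\Delta$ is as small as we please in any given norm if $U_1$ is small. Fix $U_1$ so that Lemma \ref{lem:absorb} applies. Then $\Delta=O(\delta)$.

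Proposition \ref{prop:ift} now applies to $\Phi$ on $\R^n\times H$, with $z_x=(0,(1-\pi)u_x)$. Write the resulting map as $z=(-\kappa,\sigma)$. It vanishes at $0$, and locally uniformly
\[
\kappa=O(\rho),\qquad x+\sigma(x)=u_x+O(\rho(x)),\qquad h(x):=P(x+\sigma(x))-\iota\kappa(x)=O(\rho(x)^\infty).
\]
For small $x$ we have $x+\sigma(x)\in U_1$. The definition of $\rho$ then gives $\rho\le C|\kappa|+C\rho^2$. So $\rho$ and $|\kappa|$ are comparable on some ball $V$ about $0$. By Lemma \ref{lem:divide}, $h=|\kappa|^2h'$ on $V$ with $h'$ smooth. The family
\[
B(x)e=\iota e+\langle\kappa(x),e\rangle h'(x)
\]
satisfies condition (i) of Definition \ref{def:reduction}.

It remains to check (ii). We have $A(x)=\Lambda_{u_x}+O(\rho(x))$, so by \eqref{eq:limits} the map $G_x$ inverts $A(x)$ up to $O(\rho(x))$. Let $\cI_\kappa(H)\subset\cinf(V,H)$ consist of the maps that are locally $O(|\kappa|^\infty)$. We claim that
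\[
A:\cinf(V,H)/\cI_\kappa(H)\longrightarrow\cinf(V,F)/\cI_\kappa(F)
\]
is bijective.

If $Av\in\cI_\kappa(F)$, then $v=O(\rho^\infty)+O(\rho)v$, and iterating gives $v\in\cI_\kappa(H)$. Given $g\in\cinf(V,F)$, put $v_x=G_xg(x)$. Then $A(x)v_x-g(x)=O(\rho(x))$. Hence $A(x)(v_y-v_x)=O(\delta)$, and applying $G_x$ gives $v_y-v_x=O(\delta)$. Proposition \ref{prop:ift} for the map $(x,v)\mapsto A(x)v-g(x)$ yields a preimage of $g$. This proves the claim.

Multiplication by $|\kappa|^2$ is null-homotopic on any Koszul complex of $\kappa$. It is bijective on $\cI_\kappa(H)$ and $\cI_\kappa(F)$ by Lemma \ref{lem:divide}. So the Koszul complexes with these coefficients are exact, and (ii) follows from the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By base change, it suffices to prove the corresponding equivalences for $\Sol(\cE)$ itself over a manifold. If $\Sol(\cE)$ is a derived $\cinf$-scheme, then so is every chart, and Theorem \ref{thm:local} gives \Par{} and \Reg. Conversely, suppose these hold in one chart at each solution. By the same theorem, each solution has an open neighbourhood of the form $Z(\kappa)$. These neighbourhoods cover $\Sol(\cE)$, because every point of an affine is an $\R$-point. We conclude by fact (d).
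\end{proof}

\subsection{Tame parametrices}\label{ssec:tame}
For a chart, Moser's inequalities \cite[II.2]{Ha} show that near $0$ the family $(L_u)$ is tame and $\|P(u)\|_k\le C_k(1+\|u\|_{k+d})$ for some $d$. Spectral projections followed by $1-\pi$ give operators $\Pi_\theta$ on $H$, for $\theta\ge1$, with
\[
\|\Pi_\theta v\|_{k+l}\le C_{k,l}\,\theta^l\|v\|_k,\qquad\|v-\Pi_\theta v\|_k\le C_{k,l}\,\theta^{-l}\|v\|_{k+l}.
\]

\begin{proof}[Proof of Theorem \ref{thm:tame}]
Only \Reg{} needs proof. Let $(G_u)_{u\in U}$ be as in Lemma \ref{lem:inverse}(2), with $U$ small enough for the above estimates. The constants in a bound $O(\eps_i)$ for a negligible family depend only on the constants in $u_i=O(1)$ and $P(u_i)=O(\eps_i)$. To see this, apply the definition to the family of all pairs obeying these bounds.

Put $\theta_j=2^{(4/3)^j}$. We will take $j_0$ large, and then $x\in\R^n$ so small that $\|P(x)\|_0\le\theta_{j_0}^{-1}$. All constants below are independent of $x$, $j$ and $j_0$. Write $\Phi=\Phi(x,\cdot)$. Starting from $z_{j_0}=0$, define
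\[
z_j=(e_j,w_j),\qquad u_j=x+w_j,\qquad v_j=G_{u_j}\Phi(z_j),\qquad z_{j+1}=z_j-\Pi_{\theta_j}v_j .
\]
We \emph{stop} at the first $j$ with $|e_j|>\theta_j^{-1/2}$. We claim that, up to and including this index,
\begin{equation}\label{eq:induction}
u_j\in U,\qquad\|\Phi(z_j)\|_0\le\theta_j^{-1}.
\end{equation}

Suppose that this holds up to $j$ and that we have not stopped. For a suitable $d$, tameness gives $\|v_i\|_k\le C_k(1+\|z_i\|_{k+d})$ for $i\le j$. Hence
\[
1+\|z_{i+1}\|_k\le C_k\theta_i^d(1+\|z_i\|_k)\qquad(k\ge d).
\]
Since $\theta_0\cdots\theta_{i-1}\le\theta_i^3$ and $C_k^i\le C'_k\theta_i$, the elements $z_i$, $\Phi(z_i)$ and $v_i$ are $O(\theta_i^{3d+1})$. This exponent does not depend on the norm. So \eqref{eq:interp} and \eqref{eq:induction} give $\Phi(z_i)=O(\theta_i^{-19/20})$. Then $\|v_i\|_0\le C\theta_i^{-19/20}$, and \eqref{eq:interp} gives $v_i=O(\theta_i^{-9/10})$. Summing,
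\begin{equation}\label{eq:small}
z_{i+1}=O(\theta_{j_0}^{-9/10})\qquad(i\le j).
\end{equation}
In particular $u_{j+1}\in U$ if $j_0$ is large and $x$ is small.

Next, $P(u_j)=\Phi(z_j)-\iota e_j=O(\theta_j^{-1/2})$. Therefore $1-\Lambda_{u_j}G_{u_j}=O(\theta_j^{-1/2})$. Also $v_j-\Pi_{\theta_j}v_j=O(\theta_j^{-2})$. By Taylor's formula,
\[
\Phi(z_{j+1})=(1-\Lambda_{u_j}G_{u_j})\Phi(z_j)+\Lambda_{u_j}(v_j-\Pi_{\theta_j}v_j)+O(\theta_j^{-9/5})=O(\theta_j^{-7/5}).
\]
As $7/5>4/3$, this proves \eqref{eq:induction} for $j+1$ when $j_0$ is large.

Let $z^x=(e^x,w^x)$ be the last iterate if we stop, and the limit otherwise. In the second case $e^x=0$ and $\Phi(z^x)=0$. In both cases $z^x$ obeys \eqref{eq:small} and $\|\Phi(z^x)\|_0\le|e^x|^2$. By \eqref{eq:interp},
\[
\Phi(z^x)=O(|e^x|^{3/2}),\qquad P(x+w^x)=O(|e^x|).
\]

Finally, for $u=x+w$ near $0$, put $\hat u=x+w^x$ and $\Delta=(0,w)-z^x$. Then $|e^x|\le\|\Delta\|_0$ and $\|u-\hat u\|_0\le\|\Delta\|_0$. Expand $P(u)=\Phi(z^x+\Delta)$ at $z^x$ and apply $G_{\hat u}$. For some $l$ we get
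\[
\|\Delta\|_0\le C\bigl(\|P(u)\|_l+|e^x|^{3/2}+|e^x|\,\|\Delta\|_l+\|\Delta\|_l^2\bigr).
\]
If $j_0$ is large and $u$ is near $0$, then \eqref{eq:small} and Lemma \ref{lem:absorb} absorb the last three terms. So $\|\Delta\|_0\le C'\|P(u)\|_l$, which gives \Reg.
\end{proof}

\section{Applications and a counterexample}

\subsection{Elliptic and subelliptic equations}

\begin{prop}\label{prop:apriori}
Consider a chart. Suppose that, for $u$ in a neighbourhood of $0$, both $\cL=L'_u$ and its formal adjoint $\cL=(L'_u)^*$ satisfy
\begin{equation}\label{eq:apriori}
\|v\|_k\le C_k\bigl(\|\cL v\|_{k+d}+(1+\|u\|_{k+d})\|v\|_d\bigr)
\end{equation}
for some $d$, all $k$ and all smooth $v$. Suppose also that a distribution $\mu$ is smooth whenever $(L'_u)^*\mu$ is. Then the chart has a tame parametrix.
\end{prop}
\begin{proof}
The estimate gives a compactness property: if $u_j\to0$, $\|v_j\|_d$ is bounded and $\cL_jv_j=O(1)$, then a subsequence of $v_j$ converges in $\cinf$. Taking $u_j=0$, we see that $L'_0$ and its adjoint have finite dimensional kernels and that $L'_0$ has closed range. By Hahn--Banach and the regularity hypothesis, $L'_0$ is Fredholm. Define $\pi$, $E_1$, $\iota$ and $\Lambda_u$ using $L'$ in place of $L$.

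There are $l,C$ with $\|z\|_d\le C\|\Lambda_uz\|_l$ for $u$ near $0$. Otherwise we find $u_j\to0$ and $z_j$ with $\|z_j\|_d=1$ and $\Lambda_{u_j}z_j\to0$ in $\cinf$, and a limit of the $z_j$ is a nonzero element of $\ker\Lambda_0$. Together with \eqref{eq:apriori}, this shows that $\Lambda_u$ is injective with closed range, and that its inverse on the range is tame.

Suppose that $\Lambda_{u_j}$ fails to be surjective for some $u_j\to0$. Choose distributions $\mu_j\ne0$ annihilating the ranges. Then $(L'_{u_j})^*\mu_j$ annihilates $E_1$, so it lies in $\ker L'_0$. Hence $\mu_j$ is smooth, and we normalize $\|\mu_j\|_d=1$. The pairings of $(L'_{u_j})^*\mu_j$ with a basis of $\ker L'_0$ are bounded, so these sections are $O(1)$. A limit of the $\mu_j$ is nonzero and annihilates the range of $\Lambda_0$, which is absurd.

So $\Lambda_u^{-1}$ exists near $0$, and $\pr_{E_1}\Lambda_u^{-1}$ is a tame parametrix.
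\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}(1) and (2)]
By Theorems \ref{thm:tame} and \ref{thm:local} and fact (d), it suffices to check the hypotheses of Proposition \ref{prop:apriori}. We use the commutator method of Kohn and Nirenberg \cite{KN}.

In case (2), both the linearization and its adjoint have the form $\cL=\sum_{j\ge1} X_j^2+X_0+c$, with coefficients that are smooth functions of the parameters and a finite jet of $u$. The bracket condition persists near the solution. So $\cL$ is hypoelliptic, and
\[
\|w\|_\eta\le C\Bigl(\sum_{j\geq1}\|X_jw\|_0+\|w\|_0\Bigr)
\]
for some $\eta>0$ \cite[Section 22.2]{Ho}. The proof given there uses only finitely many derivatives of the $X_j$, and an expression of a fixed spanning set of vector fields through finitely many brackets. Hence $\eta$ and $C$ are uniform for $u$ near $0$.

Let $D$ be a product of at most $k$ vector fields from a fixed finite spanning set. From $[X^2,D]=2X[X,D]+[[X,D],X]$ we get
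\[
\cL Dv=D\cL v+\sum_{j\ge1}X_jT_jv+T_0v ,
\]
where the $T_j$ are differential operators of order at most $k$. In each term of $T_jv$, at most $k+2$ derivatives fall on $v$ and the coefficients together. Moser's inequalities and \eqref{eq:interp} give $\|T_jv\|_0\le C_k(\|v\|_k+\|u\|_{k+d}\|v\|_0)$, with $d$ and the neighbourhood independent of $k$.

Pair the identity with $Dv$ and integrate by parts. This bounds $\sum_{j\geq1}\|X_jDv\|_0$ by a constant times $\|D\cL v\|_0+\|Dv\|_0+\sum_{j\geq0}\|T_jv\|_0$. Summing over $D$, we obtain
\[
\|v\|_{k+\eta}\le C_k\bigl(\|\cL v\|_k+\|v\|_k+\|u\|_{k+d}\|v\|_0\bigr).
\]
Absorbing $\|v\|_k$ by \eqref{eq:interp} gives \eqref{eq:apriori}.

In case (1), $\cL$ is elliptic of some order $r$ for $u$ near $0$, and $\|w\|_r\le C(\|\cL w\|_0+\|w\|_0)$ holds uniformly. Apply this to $w=Dv$. The commutator $[\cL,D]$ has order at most $k+r-1$, and it is estimated and absorbed in the same way. The regularity hypothesis is elliptic regularity.
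\end{proof}

\subsection{Invariant tori}
Let $\alpha\in\R^n$ be Diophantine, so that $|\alpha\cdot k|\ge c|k|^{-\tau}$ for $0\neq k\in\Z^n$. Let $\mu$ be the mean value operator on $\T^n$. Let $\Gamma$ be the Fourier multiplier that kills constants and satisfies $\partial_\alpha\Gamma=1-\mu$. It loses at most $\tau$ derivatives, so it is tame.

\begin{ex}\label{ex:nothick}
Let $n=2$ and let $\beta\in\R^2$ be linearly independent of $\alpha$. Consider the $\R$-family $(\partial_\alpha+s\partial_\beta)u=s^2$. Taking means shows that $s^2=O(\eps)$ along approximate solutions. Since
\[
(\partial_\alpha+s\partial_\beta)(\Gamma-s\Gamma^2\partial_\beta)=1-\mu-s^2\Gamma^2\partial_\beta^2
\]
and all these operators commute, there is a tame parametrix. So the solution stack is representable. However, the linearization has infinite dimensional kernel and cokernel for a dense set of $s$. No finite dimensional stabilization of this equation is a submersion near a solution.
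\end{ex}

\begin{proof}[Proof of Corollary \ref{cor:examples}(3)]
The stack in question is an open substack of the solution stack for the two operators $\gamma\mapsto\partial_\alpha\gamma$ and $\gamma\mapsto\xi_s\circ\gamma$, with values in maps $\T^n\to TQ$. At a solution, $\gamma^*\omega$ is invariant under the flow of $\partial_\alpha$, so it has constant coefficients. Being exact, it vanishes. By Weinstein's theorem, $\gamma$ extends to a symplectic local diffeomorphism on a neighbourhood of the zero section of $\T^n\times\R^n$. Near this solution the stack is therefore $Z(P)$, where
\[
P(s,u)=\partial_\alpha\gamma-\xi_s(\gamma),\qquad\gamma(\theta)=(\theta,0)+u(\theta),\qquad u\in\cinf(\T^n,\R^{2n}).
\]

The fibrewise linearization is $\cL=\partial_\alpha-D\xi_s(\gamma)$. Let $J$ be the standard symplectic matrix. Since $\xi_s$ is symplectic,
\begin{equation}\label{eq:sympl}
\partial_\alpha(a^\top Jb)=(\cL a)^\top Jb+a^\top J\cL b
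\end{equation}
for matrix valued functions $a,b$. As in \cite{LGJV}, put $\ell=D\gamma$ and $\nu=J\ell(\ell^\top\ell)^{-1}$. The matrix $\mathcal M=(\ell\ \ \nu)$ is invertible for small $u$. Write $\cL\nu=\ell b+\nu b'$.

Along an approximate solution we have $\cL\ell=D_\theta(P(s,u))=O(\eps)$. The matrix $\ell^\top J\ell$ of $\gamma^*\omega$ has mean zero. So \eqref{eq:sympl} gives $\ell^\top J\ell=\Gamma\partial_\alpha(\ell^\top J\ell)=O(\eps)$. Applying \eqref{eq:sympl} to $\ell^\top J\nu=-1$ gives $b'=(\cL\ell)^\top J\nu+\ell^\top J\ell\,b=O(\eps)$. Up to a negligible family, therefore,
\[
\mathcal M^{-1}\cL\mathcal M=\partial_\alpha+\mathcal N,\qquad\mathcal N=\begin{pmatrix}0&b\\0&0\end{pmatrix}.
\]

Put $G=\Gamma-\Gamma\mathcal N\Gamma$. Since $\mathcal N\Gamma\mathcal N=0$,
\[
(\partial_\alpha+\mathcal N)G=1-\mu+\mu\mathcal N\Gamma,\qquad G(\partial_\alpha+\mathcal N)=1-\mu+\Gamma\mathcal N\mu .
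\]
Multiplication by $\mathcal M^{\pm1}$ and by $\mathcal N$ is tame, and $\mu$ is smoothing. So $\mathcal MG\mathcal M^{-1}$ is a tame parametrix. We conclude by Theorems \ref{thm:tame} and \ref{thm:local} and fact (d).
\end{proof}

\subsection{The tangent complex does not detect representability}
The example rests on a classical phenomenon (see \cite{Mo66}): solutions of a first order equation of this kind have only finitely many derivatives, and the number grows as the vector field shrinks.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $X=\sin\theta\,\partial_\theta$, with flow $\varphi_t$. Put
\[
\cL_s=1-sX,\qquad\cR_sh=\int_0^\infty e^{-t}\,h\circ\varphi_{st}\,dt .
\]
For smooth $h$ we have $\cR_s\cL_sh=h$, and $\cL_s\cR_sh=h$ as distributions. Differentiating under the integral gives two further properties, with bounds by seminorms of $h$.
\begin{enumerate}[(i)]
\item The map $s\mapsto\cR_sh$ is smooth from $\R$ to $C^0(S^1)$.
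\item For each $k$ there is $s_k>0$ such that $\cR_sh(\theta)$ is $C^k$ in $(s,\theta)$ for $|s|\le s_k$. This holds because each derivative of $\varphi_t$ grows at most exponentially in $t$.
\end{enumerate}

A solution must equal $\cR_sg$, which vanishes on $[-\pi,0]$. On $(0,\pi)$ the flow is translation in the coordinate $\log\tan(\theta/2)$. So $\cR_sg=c\tan(\theta/2)^{1/s}$ with $c>0$ near the end $0$ of this interval if $s>0$, and near the end $\pi$ if $s<0$. This function is not flat at that end, so $\cR_sg$ is not smooth for $s\neq0$. Hence $(0,g)$ is the only solution.

The full linearization at $(0,g)$ is surjective with one dimensional kernel. If the stack were representable, Theorem \ref{thm:local} would make it a one dimensional manifold near this point. So it is not representable.

For $\tau\geq0$ write
\[
e^{\tau\partial_\theta^2}=1+\tau I_\tau,\qquad I_\tau=\int_0^1\partial_\theta^2e^{t\tau\partial_\theta^2}\,dt,\qquad G_{s,\tau}=e^{\tau\partial_\theta^2}\cR_s .
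\]
Then
\begin{equation}\label{eq:heat}
G_{s,\tau}\cL_s=1+\tau I_\tau,\qquad\cL_sG_{s,\tau}=1+\tau\,\cL_sI_\tau\cR_s .
\end{equation}
Let $(s_i,u_i,\eps_i)$ be an approximate solution. By compactness and uniqueness of the solution, $\eps_i$ is bounded below on $\{i:|s_i|\ge a\}$ for each $a>0$. Take $G_i=G_{s_i,\eps_i}$. In any given norm, the estimates required by \Par{} follow from (ii) and \eqref{eq:heat} when $|s_i|$ is small. For the remaining $i$ they follow from (i) and the lower bound on $\eps_i$. So \Par{} holds.

Finally, let an affine $T$ map to the solution stack. Locally on $T$, take $Y$, $(s(y),u(y))$ and $f$ as in Lemma \ref{lem:vanish}, and put $\tau=|f|^2$. The family $I_\tau$ is smooth on $Y$. We claim that $G_{s,\tau}$ and $\cL_sI_\tau\cR_s$ are smooth families as well. Where $f\neq0$, this follows from (i) and \eqref{eq:heat}. At a zero of $f$, the pair $(s(y),u(y))$ is a solution, so $s(y)=0$. By (ii), for each $k$ both families applied to $h$ are $C^k$ in $(y,\theta)$ near that point, with bounds by seminorms of $h$. So they are $C^k$ everywhere for every $k$, which proves the claim.

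By \eqref{eq:heat} and the remark after Lemma \ref{lem:vanish}, $\cL_s$ is an equivalence over $T$.
\end{proof}

\appendix
\section{Flat functions}
Here $H$ is a Fr\'echet space, and estimates are uniform on compact sets unless we say otherwise. The first lemma is in the spirit of Tougeron's results on flat functions \cite{To}. The second is a variant of Whitney's extension theorem.

\begin{lem}\label{lem:divide}
Let $Y$ be open in a Cartesian space and let $f:Y\to\R^c$ be smooth. Let $\cI_f(H)$ be the set of smooth maps $h:Y\to H$ with $h=O(|f|^\infty)$. Then multiplication by $|f|^2$ is a bijection of $\cI_f(H)$.
\end{lem}
\begin{proof}
Let $h\in\cI_f(H)$. We have $\partial_jh(y)=t^{-1}(h(y+te_j)-h(y))+O(t)$. If $f(y)\ne0$, take for $t$ a small constant times $|f(y)|^r$, with $r\ge1$. Then $|f(y+te_j)|\le C|f(y)|$, so $\partial_jh(y)=O(|f(y)|^r)$. If $f(y)=0$, let $t\to0$. Thus $\cI_f(H)$ is stable under differentiation.

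Extend $h/|f|^{2k}$ by zero over the zeros of $f$. It is $O(|f|^\infty)$, so at these zeros it is continuous and has derivative zero. Elsewhere its partial derivatives have the form $h'/|f|^{2k+2}$ with $h'\in\cI_f(H)$. By induction it is smooth. This proves surjectivity. Injectivity holds because $h$ vanishes where $f$ does.
\end{proof}

\begin{lem}\label{lem:smooth}
Let $\rho:\R^n\to[0,\infty)$ be $1$-Lipschitz, let $\delta=\rho(x)+|x-y|$, and let $V\subset\R^n$ be open. Let $c:V\to H$ be a locally bounded function. Suppose that for each $r$ there are smooth maps $p_x:V\to H$, for $x\in V$, with all derivatives $O(1)$ and with $c(y)-p_x(y)=O(\delta^r)$. Then there is a smooth map $z:V\to H$ with $z-c=O(\rho^\infty)$.
\end{lem}
\begin{proof}
By a partition of unity, we may assume that $c$ and the $p_x$ are supported in a fixed compact subset of $V$. Fix $r$. For $x$ in a compact neighbourhood of this subset, replace $p_x$ by its Taylor polynomial of degree $r$ at $x$. For all other $x\in\R^n$ take $p_x=0$. Now the $p_x$ are polynomials, and $c(y)-p_x(y)=O(\delta^r)$ uniformly on $\R^n\times\R^n$.

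Choose a real Schwartz function $\psi$ whose Fourier transform is supported in $(-1,1)^n$ and equals $1$ near $0$. Poisson summation gives $\sum_{a\in\Z^n}p(a)\psi(x-a)=p(x)$ for every polynomial $p$. Define smooth maps, independent of $r$, by
\[
c^j(x)=\sum_{a\in\Z^n}c(2^{-j}a)\,\psi(2^jx-a).
\]
If $\rho(x)\le3\cdot2^{-j}$, then
\begin{equation}\label{eq:lattice}
\partial^\beta c^j(x)-(\partial^\beta p_x)(x)=2^{j|\beta|}\sum_a(c-p_x)(2^{-j}a)\,(\partial^\beta\psi)(2^jx-a)=O(2^{j(|\beta|-r)}).
\end{equation}

Mollify the indicator function of $\{\rho\le2^{1-j}\}$ at scale $2^{-j}$. This gives a function $\chi_j$ that equals $1$ on $\{\rho\le2^{-j}\}$, is supported in $\{\rho\le3\cdot2^{-j}\}$, and satisfies $|\partial^\beta\chi_j|\le C_\beta2^{j|\beta|}$. Put
\[
z=c^0+\sum_{j\ge0}\chi_j(c^{j+1}-c^j).
\]
Since \eqref{eq:lattice} holds for every $r$, the series converges with all derivatives.

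If $\rho(x)\le2^{-i}$, then $z(x)=c^{i+1}(x)+O(2^{-ir})=c(x)+O(2^{-ir})$. Take $i$ as large as possible, or let $i\to\infty$ if $\rho(x)=0$. This gives $z(x)-c(x)=O(\rho(x)^r)$. Where $\rho>1$ the estimate is trivial.
\end{proof}

\end{document}
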